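\documentclass[preprint]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\mathop{\rm Var}}
\newcommand{\cS}{{\cal S}}
\newcommand{\cT}{{\cal T}}
\newcommand{\sB}{{\sf B}}
\newcommand{\sP}{{\sf P}}
\newcommand{\sM}{{\sf M}}
\newcommand{\stm}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\title{Attractors of belief propagation in diluted spin glass models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask which stable states of belief propagation (BP) can be reached in $K$-spin Ising models of fixed connectivity when the messages may be prepared by any algorithm. We prove that the probability of finding an attractor which is not close to a replica symmetric, de Almeida-Thouless stable solution is bounded by a constant times the sensitivity of the algorithm to one rewiring, plus $O(1/N)$. For polynomials of degree $D$ this is $O(D/N)$. Without reference to any algorithm, we also prove that one such attractor entails exponentially many. For the $\pm J$ model with bias below the multicritical value, the spin glass line is the sharp threshold for finding any attractor with vanishing sensitivity.
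\end{abstract}
\maketitle

Belief propagation (BP) is both an inference algorithm and a form of the cavity method, which has made it a meeting point of information processing and spin glass (SG) theory. Kabashima \cite{Kab} argued that the distribution of BP messages in SG models relaxes to the replica symmetric (RS) solution, and that the messages themselves lose stability at the de Almeida-Thouless (AT) line \cite{AT}. Much of this picture has since been proved for infinite connectivity \cite{Bolt,BM}, and the AT line is now known to be the equilibrium boundary of the Sherrington-Kirkpatrick (SK) model \cite{Lop}. For finite connectivity, the RS recursion is known to describe any bounded number of updates \cite{RU}. These dynamical results assume a start that is independent of the interactions. They do not say whether a better prepared start leads BP to some other stable state. Other fixed points are expected in abundance \cite{MP}, and the Gibbs measure decomposes into approximate ones at every temperature \cite{CP}.

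This article shows that, at every finite connectivity, the link between BP, the RS solution and the AT condition does not depend on a particular start. An attractor of BP must be close to an AT stable RS solution whenever it can be found by a procedure whose output is macroscopically unaffected by rewiring two edges. If any other attractor exists, there are exponentially many. These results turn the SG line of \cite{Kab} into a sharp threshold for all such procedures.

The models have $N$ Ising spins, $M$ couplings and Hamiltonian
\begin{equation}
{\cal H}=-\sum_{\mu=1}^M J_\mu\prod_{l\in{\cal L}(\mu)}S_l-\sum_{l=1}^N H_lS_l .
\end{equation}
Each coupling joins $K\ge2$ spins and each spin takes part in $C\ge3$ couplings. The variables $\theta_\mu=\tanh\beta J_\mu$ and $b_l=\beta H_l$ are independent copies of variables $\theta$ and $b$ with $|\theta|\le\theta_*$ and $|b|\le b_*$, where $0<\theta_*<1$. The case treated in \cite{Kab} is $b=0$ and $\theta=\pm\theta_0$, with $\theta_0=\tanh(\beta J/\sqrt C)$ and mean sign $\kappa=J_0/(\sqrt CJ)$.

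To draw the graph, give each spin $C$ sockets and each coupling $K$ sockets, so that there are $n=NC=MK$ of each kind. Then take a uniformly random bijection $\sigma$ from spin sockets $a$ to coupling sockets $e$. Distinct sockets of one node are {\em mates}, written $a'\sim a$. A {\em switch} replaces $\sigma$ by $\sigma'=\sigma\circ(A\,A')$, where $(A\,A')$ transposes two independent uniform spin sockets.

In terms of the cavity fields $h_a$, one BP update is
\begin{equation}
(\Phi_\sigma h)_a=b_{l(a)}+\sum_{a'\sim a}\tanh^{-1}\Big(\theta_{\mu(\sigma a')}\prod_{e\sim\sigma a'}\tanh h_{\sigma^{-1}e}\Big),
\label{bp}
\end{equation}
where $l(a)$ and $\mu(e)$ are the nodes owning the sockets. It acts on $I^n$, where $I=[-h_*,h_*]$ and $h_*=b_*+(C-1)\tanh^{-1}\theta_*$. We use the norm $\|h\|^2=n^{-1}\sum_ah_a^2$. Each message has $d=(C-1)(K-1)$ inputs and feeds $d$ others, with derivatives at most $\theta_*$ in modulus. Hence $\Phi_\sigma$ is $d$-Lipschitz, and for fixed $t$ a switch changes only $O(1)$ coordinates of $\Phi_\sigma^th$. Constants $B,c>0$ and those implied by $O(\cdot)$ may depend on the model and on fixed parameters, but never on $N$, the instance or the algorithm.

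For a radius $r>0$ and a time $L\ge1$, put
\begin{equation}
\rho(\sigma,x)=\max\big\{\|\Phi_\sigma^ty-x\|:\ y\in I^n,\ \|y-x\|\le r,\ L\le t<2L\big\}.
\end{equation}
We call $x\in I^n$ an {\em attractor} if $\rho\le r/10$, and a {\em weak attractor} if $\rho\le r/8$. In either case, every trajectory that starts within $r$ of $x$ stays within $\rho$ of it from time $L$ on. The point $x$ need not be an exact fixed point. We shall use the bounds
\begin{equation}
|\rho^2(\sigma,x)-\rho^2(\sigma',x)|\le B/n,\qquad |\rho(\sigma,x)-\rho(\sigma,x')|\le B\|x-x'\| .
\label{lip}
\end{equation}
The first holds because a switch changes $O(1)$ coordinates. The second follows by translating $y$ by $x-x'$ and projecting onto $I^n$.

Let $\cT\nu$ be the law of the right side of (\ref{bp}) when the $\theta$'s, $b$ and the $d$ inputs are independent and the inputs have law $\nu$. An {\em RS solution} is a law $\pi$ on $I$ with $\cT\pi=\pi$. If all inputs but one are drawn from $\pi$, the output is a random function of the remaining input,
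\[
g(z)=R+\tanh^{-1}(\Theta\tanh z).
\]
Here $\Theta$ is $\theta$ times $K-2$ hyperbolic tangents of inputs, and $R$, which is independent of $\Theta$, collects the other terms. Define
\begin{equation}
(\sM\psi)(z)=d\,\E\big[g'(z)^2\psi(g(z))\big],\qquad \lambda(\pi)=\lim_{\ell\to\infty}\big(\sM^\ell1(0)\big)^{1/\ell}.
\end{equation}
We have $\sM^\ell1(z)=d^\ell\,\E\,G_\ell'(z)^2$, where $G_\ell$ is the composition of $\ell$ independent copies of $g$. Thus $\lambda$ is the growth rate of mean square fluctuations, and $\lambda\le1$ is the AT condition at finite connectivity \cite{Thou,Mott}. Unlike the closure in \cite{Kab}, it retains the correlation between a message and its fluctuation.

To see that the limit exists, note that $|g'|\le\theta_*$ and, for $\Theta\ne0$,
\begin{equation}
\frac{d}{dz}\ln|g'(z)|=-2\tanh z\,\frac{1-\Theta^2}{1-\Theta^2\tanh^2z}\in[-2,2].
\label{logder}
\end{equation}
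If $\Theta=0$ almost surely, then $\lambda=0$. Otherwise $\psi\mapsto\sM\psi/\sM\psi(0)$ preserves the compact convex set of positive functions with $\psi(0)=1$ whose logarithm is $4/(1-\theta_*)$-Lipschitz. Schauder's theorem gives a positive continuous eigenfunction, and its eigenvalue is the limit $\lambda$. Summing (\ref{logder}) along a composition also gives
\begin{equation}
|G_\ell'(z)|\le\Lambda|G_\ell'(z')|,\qquad \Lambda=e^{4h_*/(1-\theta_*)},\quad z,z'\in I.
\label{dist}
\end{equation}

Let $\cS$ be the set of RS solutions with $\lambda\le1$. Distances between laws are quadratic Wasserstein distances $W_2$. We call $x$ {\em $\delta$-anomalous} if its empirical law $\pi_x=n^{-1}\sum_a\delta_{x_a}$ is at distance at least $\delta$ from every member of $\cS$. If $\cS$ is empty, every $x$ is anomalous.

An {\em algorithm} is any rule, possibly randomized and of unlimited running time, that assigns messages $x\in I^n$ to an instance. Following \cite{VY}, its {\em sensitivity} is $s=\E\|x-x'\|^2$. Here $x$ and $x'$ are the outputs before and after one switch, coupled optimally, with the lists $(\theta_\mu)$ and $(b_l)$ unchanged.

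\stm{Theorem 1} {\em For every $\delta>0$ there is $r_0>0$ such that, for every $r\le r_0$ and every $L$, there is $B$ for which every algorithm satisfies}
\begin{equation}
\Pr(\mbox{the output is a $\delta$-anomalous attractor})\le B\,(s+1/N).
\label{main}
\end{equation}

\stm{Theorem 2} {\em For the same $\delta$, $r$ and $L$ there is $\Sigma>0$ such that the following holds with probability $1-O(1/N)$. Either BP has no $\delta$-anomalous attractor, or it has more than $e^{\Sigma n}$ $\delta$-anomalous weak attractors at mutual distances greater than $r$.}
\medskip

Theorem 1 covers the projection onto $I^n$ of any polynomial map $p$ of degree $D\ge1$ in the indicators ${\bf 1}\{\sigma a=e\}$ with $\E\|p\|^2=O(1)$. Its coefficients may depend freely on the couplings, the fields and a random seed. Indeed, averaging over a switch sends a monomial of degree at most $D$ to a convex combination of such monomials, with weight at least $1-2D/n$ on itself. The eigenvalues of this self-adjoint averaging on polynomials of degree $D$ are therefore at least $1-4D/n$. Hence $s\le8(D/n)\E\|p\|^2$, and (\ref{main}) is $O(D/N)$.

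The closest results concern local optima of the energy in dense models. Behrens et al.\ \cite{Beh} proposed that stable states are computationally hard to find. Huang and Sellke \cite{HS} proved that polynomials of degree $o(N)$ do not find gapped states of the SK model. Sellke \cite{Sel} reduced stable algorithms that find wells of spherical models to Lipschitz ones. We borrow two ideas from these works: running an algorithm along a reversible chain of instances, and following a state along that chain, which has precedents in physics \cite{ZK}. The new ingredients are that a followed BP state becomes RS on a sparse graph, and a spectral form of the argument which also counts states.

We begin with the macroscopic behavior of BP on a graph that is being rewired. Fix the lists $(\theta_\mu)$ and $(b_l)$, a graph $\sigma_0$, and messages $x_0$ that may depend on all of them. Let $\sigma_t=\sigma_{t-1}\circ(A_t\,A_t')$ be obtained by independent switches. With $q=\lceil\epsilon n\rceil$ and $\tau=k_*q$, define
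\begin{equation}
y^0=x_0,\qquad y^k=\Phi^L_{\sigma_{kq}}y^{k-1}\quad(1\le k\le k_*),\qquad Y^i=(1-\omega)y^{k_*}+\omega h_*\xi^i\quad(i=1,2),
\label{follow}
\end{equation}
where the $\xi^i_a$ are independent uniform signs.

A {\em replica law} $Q$ is the law of a pair $(X,X')$ in $I^2$ that is conditionally i.i.d.\ given some variable $Z$. We write $V(Q)=\frac12\E(X-X')^2=\E\Var(X|Z)$. Applying (\ref{bp}) to independent pairs, with the same disorder in both components, gives a replica law $\cT_2Q$. This is the bivariate recursion of \cite{AB}. In Lemma 1, $Q$ is the law of $(Y^1_a,Y^2_a)$ for a uniform socket $a$, averaged over switches and signs. It is a replica law with $V(Q)=\omega^2h_*^2$.

\stm{Lemma 1} {\em Fix $L,t_*\ge1$ and $\epsilon,\omega,\zeta\in(0,1)$. There are $k_*$, $\eta>0$, $c>0$ and a function $\vartheta(\sigma)\ge0$ as follows. The function $\vartheta$ has mean $O(1/n)$ and changes by $O(1/n)$ under a switch. Suppose that $n$ is large, that $\vartheta(\sigma_0)\le\eta$, and that the lists are typical, meaning that their empirical laws are within $\eta$ of the laws of $\theta$ and $b$. Then for every $x_0$, with probability at least $1-e^{-cn}$, the empirical law of the pairs $((\Phi^t_{\sigma_\tau}Y^1)_a,(\Phi^t_{\sigma_\tau}Y^2)_a)$ is within $\zeta$ of $\cT_2^tQ$ for all $0\le t\le t_*$.}

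\medskip\noindent{\em Proof.} Order the sockets of each node cyclically. A {\em walk} from a socket first moves to a mate, then crosses an edge of one of $\sigma_q,\sigma_{2q},\dots,\sigma_\tau$, then moves to a mate, and so on, with at most $2Lk_*+4t_*$ crossings. Its {\em type} is the list of cyclic shifts and graphs that it uses. There are $O(1)$ types, and each acts bijectively on the starting socket.

A {\em one-sided function} of a socket is a fixed function, bounded by one, of the labels $\theta,b,x_0,\xi$ seen at that socket and along its walks. Because BP does not backtrack, functions of $(Y^1_a,Y^2_a)$ are one-sided. Changing one switch permutes at most four coupling sockets in the later graphs, so it affects the walks from only $O(1)$ sockets. Changing one sign is likewise seen from only $O(1)$ sockets. By the bounded differences inequality, all socket averages below have variance $O(1/n)$ and exponentially small deviation probabilities.

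Let $F$ and $G$ be one-sided functions of spin and coupling sockets, with socket averages $\bar F$ and $\bar G$. We claim that
\begin{equation}
\Big|\E\,\frac1n\sum_aF_aG_{\sigma_\tau a}-\E\bar F\;\E\bar G\Big|\le2e^{-2\epsilon k_*}+B\big(\vartheta(\sigma_0)+n^{-1/2}\big).
\label{split}
\end{equation}
Subtract a constant from $G$, so that $\E\bar G=0$ and $|G|\le2$. Sockets that are never switched contribute at most $2e^{-2\epsilon k_*}$. Grouping the others by the time of their last switch, their contribution is
\begin{equation}
\frac2n\sum_{t=1}^\tau\E\big[\chi_t(a)F_aG_e\big]+O(1/n),\qquad a=A_t,\quad e=\sigma_{t-1}A_t',
\label{last}
\end{equation}
where $\chi_t(a)$ indicates that $a$ is not switched after time $t$.

Compare the history with the {\em reduced} one, in which switch $t$ is omitted. They differ only by the exchange of $e$ and $e_0=\sigma_{t-1}a$ from time $t$ on. The sockets $a$ and $e$ are uniform, and independent of each other and of the reduced history. The values $F_a$ and $G_e$ equal their reduced values unless a reduced walk from $a$ or $e$ crosses an edge ending at $e$ or $e_0$. By independence, a walk from $a$ meets $e$, or a walk from $e$ meets $e_0$, with probability $O(1/n)$. Define $\vartheta(\sigma_0)$ as the probability of the two remaining events, that a walk from $a$ meets $e_0$ or a walk from $e$ crosses an edge at $e$, averaged over $t$. Once the reduced values are inserted in (\ref{last}), the average over $e$ produces $\bar G+O(1/n)$, whose expected modulus is $O(n^{-1/2})$. Since $\tau=O(n)$, this proves (\ref{split}).

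A switch of $\sigma_0$ exchanges the same two coupling sockets throughout the history, so it changes $\vartheta$ by $O(1/n)$. For uniform $\sigma_0$, the law of the reduced history is invariant under relabelling of either kind of socket. To compute $\E\vartheta$ we may therefore fix the history and instead group the sockets into cyclically ordered nodes at random. Follow a walk of a given type, revealing nodes as it enters them. From a fresh node it moves to a mate that is uniform among $n-O(1)$ sockets. With probability $1-O(1/n)$, the following crossing thus avoids the prescribed socket and leads to another fresh node. Hence $\E\vartheta=O(1/n)$.

Now unfold $t$ updates on $\sigma_\tau$ from a socket $a$ into a tree. Its inner nodes carry $\theta$ or $b$, and its leaves carry pairs $(Y^1,Y^2)$. Take a product of continuous functions of these data, one for each node and each bounded by one, and average it over $a$. At a terminal edge of the tree, the factor beyond the edge is a one-sided function of the far socket. The product of all other factors is a one-sided function of the near socket, and the map from $a$ to that socket is a bijection. So (\ref{split}) splits off the terminal factor. Removing the edges one at a time, we obtain the product of the separate means, with an error at most the number of edges times the right side of (\ref{split}).

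The separate means are averages over the lists or over $Q$. By compactness and the Stone-Weierstrass theorem, finitely many products, chosen independently of $k_*$, determine the law of the tree data to any prescribed accuracy. Choose $k_*$ large and then $\eta$ small, and apply concentration to these products. The lemma follows because the output of the tree is a Lipschitz function of its data. \fin

We next turn to microscopic stability. The following lemma converts the linear condition $\lambda>1$ into growth of any small difference between replicas, including one that is large on a few sites.

\stm{Lemma 2} {\em If $\pi$ is an RS solution with $\lambda(\pi)>1$, there are $\ell$ and $\epsilon_\pi>0$ such that $V(\cT_2^\ell Q)\ge2V(Q)$ for every replica law $Q$ with $V(Q)\le\epsilon_\pi^2$ whose marginal is within $\epsilon_\pi$ of $\pi$.}

\medskip\noindent{\em Proof.} Let $F(X_1,\dots,X_{d^\ell})$ be the output of a tree of $\ell$ updates. Let $D_i(z)$ be its derivative in input $i$, evaluated at $X_i=z$. If the other inputs have law $\pi$, then (\ref{dist}) gives
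\[
\sum_i\E\inf_zD_i(z)^2\ge\Lambda^{-2}\,\sM^\ell1(0).
\]
Choose $\ell$ so that this is at least $4$.

Now draw independent copies $(Z_i,X_i)$ according to $Q$, and let ${\cal Z}$ consist of the tree disorder and all $Z_i$. Put $m_i=\inf_z|\E[D_i(z)|{\cal Z}]|$, which is independent of $Z_i$. Given ${\cal Z}$ the inputs are independent, so the first order terms of the Hoeffding decomposition give
\[
V(\cT_2^\ell Q)=\E\Var(F|{\cal Z})\ge\sum_i\E\Var\big(\E[F|X_i,{\cal Z}]\,\big|\,{\cal Z}\big)\ge V(Q)\sum_i\E m_i^2 .
\]
The function $D_i(z)$ is Lipschitz in the other inputs, uniformly in $z$. Removing the conditional expectation from $m_i$ therefore costs $O(V(Q)^{1/2})$ in $L^2$, and replacing the law of the inputs by $\pi$ costs $O(\epsilon_\pi)$. Thus $(\sum_i\E m_i^2)^{1/2}\ge2-B\epsilon_\pi$, which is at least $\sqrt2$ for small $\epsilon_\pi$. \fin

\stm{Lemma 3} {\em For every $\delta>0$ there is $r_0\in(0,1)$ such that, for $r\le r_0$ and $v>0$, there is $t_*$ with the following property. No replica law $Q$ with marginal $\nu$ and $V(Q)\ge v$, and no law $\bar\nu$ at distance at least $\delta$ from $\cS$, satisfy}
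\begin{equation}
W_2(\cT^t\nu,\bar\nu)\le r,\qquad V(\cT_2^tQ)\le r^2\qquad(0\le t\le t_*).
\label{trap}
\end{equation}

\noindent{\em Proof.} The RS solutions at distance at least $\delta$ from $\cS$ form a compact set, and all have $\lambda>1$. Cover them by finitely many open balls with centers $\pi$ in this set and radii $\epsilon_\pi/2$. As $\cT$ is $d$-Lipschitz, (\ref{trap}) for $t=0,1$ gives $W_2(\cT\bar\nu,\bar\nu)\le(d+1)r$. By compactness, for small $r_0$ this forces $\bar\nu$ into one of the balls, and it is impossible if there are none. Take $r_0$ also below all the radii. Lemma 2 then applies at every time up to $t_*$, so $V$ doubles every $\ell$ updates. It exceeds $r^2$ within a time that depends only on $\delta$, $r$ and $v$. \fin

Together, the macroscopic and microscopic statements show that an anomalous attractor cannot survive rewiring.

\stm{Lemma 4} {\em Fix $\delta$, $r\le r_0$ and $L$. There are $\tau=O(n)$, $\eta$, $c$ and $\vartheta$ as in Lemma 1 such that the following holds for large $n$, typical lists, $\vartheta(\sigma_0)\le\eta$ and any $x_0$. With probability at least $1-e^{-cn}$, there is no sequence $x_0,x_1,\dots,x_\tau$ in which each $x_t$ is a $\delta$-anomalous weak attractor for $\sigma_t$ and $\|x_{t+1}-x_t\|\le r/2$.}

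\medskip\noindent{\em Proof.} Choose $\epsilon$ so that any $q$ switches move $\Phi^Ly$ by at most $r/8$ for every $y$. Choose $\omega$ with $2\omega h_*d^L\le r/8$. Take $t_*$ from Lemma 3 with $v=\omega^2h_*^2$, and apply Lemma 1 with $\zeta=r/4$.

Suppose that such a sequence exists. We show by induction that $\|y^k-x_{kq}\|\le r/8$ in (\ref{follow}). If this holds for $k$, then $\|y^k-\Phi^L_{\sigma_{kq}}y^k\|\le r/4$. For $kq\le t\le(k+1)q$, the bound $\|y^k-x_t\|\le r$ implies
\[
\|y^k-x_t\|\le\frac r4+\|\Phi^L_{\sigma_{kq}}y^k-\Phi^L_{\sigma_t}y^k\|+\|\Phi^L_{\sigma_t}y^k-x_t\|\le\frac r2 ,
\]
and hence $\|y^k-x_{t+1}\|\le r$ if the block continues. So $y^k$ is within $r$ of $x_{(k+1)q}$, and $L$ updates bring it within $r/8$.

In particular, the whole trajectory of $y^{k_*}$ under $\Phi_{\sigma_\tau}$ stays within $r/8$ of $x_\tau$. The trajectories of $Y^1$ and $Y^2$ stay within $r/4$ of $x_\tau$, by the choice of $\omega$ up to time $L$ and by attraction afterwards. On the event of Lemma 1 this gives (\ref{trap}) with $\bar\nu=\pi_{x_\tau}$, contradicting Lemma 3. \fin

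We use Lemma 4 through a spectral bound. Consider a measure space of states, each carrying a graph $\sigma$ with $\vartheta(\sigma)\le\eta$ and an anomalous weak attractor $x$ for $\sigma$. Let $\sP$ be a self-adjoint sub-Markov operator that makes an independent switch and then either kills the process or moves $x$ by at most $r/2$. Lemma 4 gives $\sP^\tau1\le e^{-cn}$. By the Schur test, $\|\sP\|^\tau=\|\sP^\tau\|\le e^{-cn}$ on $L^2$. Since $\tau=O(n)$,
\begin{equation}
\|\sP\|\le1-c_0
\label{gap}
\end{equation}
for a constant $c_0>0$. In the next two proofs we fix typical lists, since atypical ones have exponentially small probability. We also take $n$ large, as small $n$ is absorbed in the constants.

\medskip\noindent{\em Proof of Theorem 1.} Use Lemma 4 with $\delta/2$. For each unordered pair of graphs related by a switch, fix an optimal coupling of the two outputs. This defines a reversible chain $(\sigma,x)\to(\sigma',x')$ whose stationary law is that of the graph and the output. Restricting it to the states and moves allowed above gives an operator $\sP$.

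Let $f(\sigma,x)\in[0,1]$ be ${\bf 1}\{\vartheta(\sigma)\le\eta\}$ times Lipschitz cutoffs of $\rho$ and of the distance from $\pi_x$ to $\cS$. Choose the cutoffs to equal one on $\delta$-anomalous attractors and to vanish outside the $\delta/2$-anomalous weak attractors. Write $f'=f(\sigma',x')$. By (\ref{lip}) and $\Pr(\vartheta>\eta)=O(1/n)$, we have $\E(f-f')^2\le B(s+1/n)$. By (\ref{gap}),
\[
(1-c_0)\E f^2\ge\E\big[ff'\,{\bf 1}\{\|x-x'\|\le r/2\}\big]\ge\E f^2-\frac12\E(f-f')^2-\frac{4s}{r^2}.
\]
Hence $\E f^2=O(s+1/n)$. The probability in question is at most $\E f^2+O(1/n)$, and averaging over the lists gives (\ref{main}). \fin

\noindent{\em Proof of Theorem 2.} If two weak attractors $x,x'$ are within $r$, then $\Phi^Lx'$ is within $r/8$ of both. The $\delta$-anomalous weak attractors thus form finitely many compact {\em clusters} $\Gamma$, of diameter at most $r/4$ and at mutual distances greater than $r$. A cluster of $\sigma$ meets at most one cluster of $\sigma'$. Take as states the pairs $(\sigma,\Gamma)$ with $\vartheta(\sigma)\le\eta$, with the uniform law on graphs and counting measure on clusters. Let $\sP$ move to the intersecting cluster, if that state exists. Fixed representatives of the clusters move by at most $r/2$, so (\ref{gap}) applies.

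Put $u_1=(r/10)^2$, $u_2=(r/8)^2$, $\Delta=u_2-u_1$ and $u(\Gamma)=\min_{x\in\Gamma}\rho^2(\sigma,x)$. By (\ref{lip}), a cluster with $u(\Gamma)\le u_2-B/n$ meets a cluster $\Gamma'$ of $\sigma'$ with $u(\Gamma')\le u(\Gamma)+B/n$, and different $\Gamma$ give different $\Gamma'$. Let ${\cal N}_\sigma(u)$ count the clusters with $u(\Gamma)\le u$. It follows that
\[
v(\sigma)=\min\Big\{\sup\{u\le u_2:{\cal N}_\sigma(u)\le e^{\Sigma n}\},\ u_2\big(1-\vartheta(\sigma)/\eta\big)\Big\}
\]
changes by $O(1/n)$ under a switch, uniformly in $\Sigma$. So there is a constant $B_1$ with the following property. If the margin $m=v(\sigma)-u(\Gamma)$ exceeds $B_1/n$, the state survives any switch and loses at most $B_1/n$ of its margin.

Define $\gamma$ by $e^{-\gamma B_1}=1-c_0/2$, and let $f=(e^{\gamma nm}-1)_+$. Then $\sP f\ge(1-c_0/2)f-1$. For each graph, $f$ is nonzero on at most $e^{\Sigma n}$ clusters, so $\|f\|_{L^1}\le e^{\Sigma n/2}\|f\|_{L^2}$. With (\ref{gap}) this yields
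\[
\frac{c_0}2\|f\|_{L^2}^2\le\|f\|_{L^1},\qquad\mbox{hence}\qquad \|f\|_{L^2}^2\le4c_0^{-2}e^{\Sigma n}.
\]
Take $\Sigma=\gamma\Delta/2$. Suppose that $\sigma$ has an anomalous attractor, at most $e^{\Sigma n}$ clusters, and $\vartheta(\sigma)\le\eta\Delta/(2u_2)$. Then some cluster has $m\ge\Delta/2$, and so $f\ge e^{\Sigma n}-1$. Such graphs therefore have probability $O(e^{-\Sigma n})$. The condition on $\vartheta$ fails with probability $O(1/n)$. \fin

In zero field the set $\cS$ can be found exactly, which brings us to the phase diagram of \cite{Kab}. The paramagnetic solution $\delta_0$ has $\lambda=(C-1)\E\theta^2$ for $K=2$ and $\lambda=0$ for $K\ge3$. For the $\pm J$ model with $K=2$, the SG line $(C-1)\theta_0^2=1$ and the ferromagnetic line $(C-1)\kappa\theta_0=1$ meet at $(C-1)\kappa^2=1$. That the SG solution is unstable just below the transition goes back to \cite{Thou,Mott}. We need this instability at every temperature.

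\stm{Theorem 3} {\em Let $b=0$.}

{\em (a) Suppose that $\theta$ is symmetric, or that $K=2$, $\theta=\pm\theta_0$ and $(C-1)\kappa^2\le1$. Then $\cS$ is empty if $K=2$ and $(C-1)\E\theta^2>1$, and $\cS=\{\delta_0\}$ otherwise.}

{\em (b) Suppose that $K=2$, $\theta=\pm\theta_0$, $(C-1)\kappa^2<1$ and $(C-1)\theta_0^2<1$, and condition the graph on the spins to be simple. There is $L$ such that, for all sufficiently small $r$, $x=0$ is an attractor with probability tending to one.}

\medskip\noindent{\em Proof of (a).} We first show that every RS solution $\pi$ is symmetric. This is immediate for symmetric $\theta$. In the biased case, let $t_j$ be the product of the signs from the root to leaf $j$ of a tree of depth $\ell$. The root message equals $F(t_1X_1,t_2X_2,\dots)$, where $F$ is the odd function computed by the ferromagnetic tree. The $t_j$ are the leaves of a broadcast process with correlation $\kappa$ and root $+1$. For $(C-1)\kappa^2\le1$, the total variation distance between the laws of $(t_j)$ and $(-t_j)$ tends to zero with $\ell$ \cite{BRZ}. Hence $\pi$ equals its reflection.

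It remains to prove $\lambda(\pi)>1$ for a symmetric solution $\pi\ne\delta_0$. Here $\Theta$ is not almost surely zero. The operator $\sM$ preserves even functions, so we may take its positive eigenfunction $\psi$ to be even. Giving $\theta$ an independent uniform sign changes neither $\cT\pi$ nor the action of $\sM$ on even functions, so we may take $\Theta$ symmetric. As in the potential method for correlation decay \cite{SSSY}, change variables to the odd function $\varphi(z)=\int_0^z\sqrt\psi$.

Put $k(z)=|g'(z)|\sqrt{\psi(g(z))}$, so that $d\,\E k(z)^2=\lambda\psi(z)$. Minkowski's inequality gives
\begin{equation}
d\,\E\big[\varphi(g(z'))-\varphi(g(z))\big]^2=d\,\E\Big[\int_z^{z'}k\Big]^2\le\lambda\big[\varphi(z')-\varphi(z)\big]^2 .
\label{mink}
\end{equation}
Given the couplings, the output of one update is symmetric, since reversing one input of each coupling reverses it. The Efron-Stein inequality over the $d$ inputs and (\ref{mink}) therefore give, for independent $X,X'\sim\pi$,
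\[
\E\varphi(X)^2\le\frac d2\,\E\big[\varphi(g(X))-\varphi(g(X'))\big]^2\le\lambda\,\E\varphi(X)^2 .
\]
Thus $\lambda\ge1$.

Suppose that $\lambda=1$, and let $\bar z>0$, $\bar\Theta>0$ and $\bar R$ be the maxima of the supports of $\pi$, $\Theta$ and $R$. By continuity, (\ref{mink}) is an equality for the pair $(-\bar z,\bar z)$. This forces $k/\sqrt\psi$ to be constant on $[-\bar z,\bar z]$ almost surely, and then for every $(\Theta,R)$ in the support. Consider $g_\pm(z)=\bar R\pm\tanh^{-1}(\bar\Theta\tanh z)$. Their two constants agree, as one sees at $z=0$. Since $\pi$ is the law of $g(X)$, the map $g_+$ fixes $\bar z$. The map $g_-$ has $g_-(-\bar z)=\bar z$ and $g_-(\bar z)<\bar z$, so it fixes some $z_0$ with $|z_0|<\bar z$. Evaluating the constant at these fixed points gives $|g_+'(\bar z)|=|g_-'(z_0)|$. This is impossible, because $|g_+'|=|g_-'|$ is strictly decreasing in $|z|$ by (\ref{logder}). \fin

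\noindent{\em Proof of (b).} We use two published facts about a uniformly random simple $C$-regular graph. With probability tending to one, its nontrivial adjacency eigenvalues are at most $2\sqrt{C-1}+o(1)$ in modulus \cite{Fri}. The same bound holds for all eigenvalues after its edges receive independent uniform signs $\varsigma_{ij}$ \cite{MOP}.

The second fact extends to signs of mean $\kappa$. The spectrum is gauge invariant. After averaging over gauges, the density of biased signs relative to uniform ones is $\sum_E\prod_{ij\in E}\kappa\varsigma_{ij}$, summed over the even subgraphs $E$. Its second moment is
\[
\sum_E\kappa^{2|E|}\le\exp\sum_{\rm cycles}\kappa^{2\,{\rm length}}.
\]
The expected number of cycles of length $j$ is $O((C-1)^j)$, uniformly in $j$ and $N$. So this moment is bounded in probability when $(C-1)\kappa^2<1$, and the Cauchy-Schwarz inequality transfers the eigenvalue bound.

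The linearization of $\Phi$ at zero is $\theta_0\sB$, where $\sB$ is the signed non-backtracking matrix. Let $\sB_+$ be its unsigned version. For $h^t=\sB^th$ and $z_i^t=\sum_j\varsigma_{ji}h^t_{j\to i}$, we have
\[
h^{t+1}_{i\to j}=z_i^t-\varsigma_{ij}h^t_{j\to i},\qquad z^{t+1}={\sf A}z^t-(C-1)z^{t-1}\quad(t\ge1),
\]
where ${\sf A}$ is the signed adjacency matrix. The same relations hold without signs. Fix $\gamma\in(\sqrt{C-1},1/\theta_0)$ and write $\|h\|_1=n^{-1}\sum_a|h_a|$. Solving the recursion in each eigenspace gives
\[
\|\sB^th\|\le B_0\gamma^t\|h\|,\qquad \|\sB_+^th\|\le B_0\gamma^t\|h\|+B_t\|h\|_1 ,
\]
where $B_0$ is independent of $t$ and the last term comes from the constant eigenvector.

For $\|y\|\le r$, write $y=y^<+y^>$, where $y^>$ retains the entries of modulus above $\sqrt r$. Then $\|y^>\|_1\le r^{3/2}$, and $|\Phi^ty-\Phi^ty^<|\le\theta_0^t\sB_+^t|y^>|$ coordinatewise. Since the nonlinearity is cubic at zero, $\|\Phi^ty^<-\theta_0^t\sB^ty^<\|\le B_tr^2$. Therefore, after enlarging $B_t$,
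\[
\|\Phi^ty\|\le\big[2B_0(\gamma\theta_0)^t+B_t\sqrt r\,\big]\,r .
\]
Choose $L$ large and then $r$ small. \fin

The graph is simple with probability bounded below, so Theorems 1 and 3 give a sharp threshold throughout the strip $(C-1)\kappa^2<1$. If $(C-1)\theta_0^2<1$, the paramagnetic state is an attractor. If $(C-1)\theta_0^2>1$, then for small $r$ and any $L$, an algorithm with $s\to0$ finds an attractor of any kind with probability $o(1)$. For $K\ge3$ and symmetric couplings in zero field, such algorithms find only nearly paramagnetic attractors, at every temperature.

Anomalous attractors do occur, as an expander decoding argument \cite{SS} shows. Take $b=0$, symmetric $\theta=\pm\theta_0$ and $K>C\ge26$, and let $w=\tanh^{-1}\theta_0$ be large. With probability tending to one, the incidence matrix has rank $M-o(N)$ over $\mathbb{F}_2$ \cite{MC}, and every set $U$ of at most $cN$ spins touches at least $(C-2)|U|$ couplings \cite{RU}. Gaussian elimination then yields a gauge in which all but $o(N)$ couplings are positive. The exceptions change $\rho$ by $o(1)$, so it suffices to treat the ferromagnet.

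Call a message strong if it is at least $2w$. A coupling with strong inputs sends $w-O(e^{-2w})$, with derivatives $O(e^{-2w})$. Hence there is a uniform fixed point $h^\circ\simeq(C-1)w$. Let $U_t$ be the set of spins that send a message which is not strong at time $t$. Every coupling sends at least $-w$, so a spin of $U_{t+1}$ has at least $12$ edges to couplings with another edge to $U_t$. Also $|U_{t+1}|\le KC|U_t|$. For $U=U_t\cup U_{t+1}$, expansion allows at most $4|U|$ edges from $U$ to couplings that $U$ touches more than once. Thus $|U_{t+1}|\le|U_t|/2$ as long as $|U_t|/N$ is small. A start within $r$ of $h^\circ$ has $|U_0|\le Br^2N$, and
\[
\|h^{t+1}-h^\circ\|\le\tfrac12\|h^t-h^\circ\|+B\sqrt{|U_t|/N},\qquad\mbox{so}\qquad\|h^t-h^\circ\|=O(2^{-t/2}r).
\]
For large $L$ and small $r$ this gives an attractor with all $|x_a|=h^\circ$, which is anomalous by Theorem 3(a). The second alternative of Theorem 2 is therefore realized. The example also shows that low sensitivity cannot be replaced by polynomial running time in Theorem 1.

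To summarize, for all finite $K$ and $C$ and all bounded distributions of couplings and fields, an attractor of BP that is found with vanishing sensitivity is close to an AT stable RS solution. Any other attractor comes with exponentially many more. In zero field, the SG line of \cite{Kab} is the exact limit for finding an attractor when the bias is below the multicritical value.

Several questions remain. We have proved a converse only for the paramagnetic solution in Theorem 3(b). A general converse would also need stability of $\pi$ under $\cT$, as the ferromagnetic line illustrates. Our attractors have a relaxation time independent of $N$ and no unstable direction, so marginal states are not covered. Finally, we do not know whether the exponentially many attractors of Theorem 2 actually exist in the SG phase for $K=2$, or whether BP itself can reach one after times much longer than $\ln N$.

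\begin{thebibliography}{99}
\bibitem{Kab} Y. Kabashima, {\em Propagating beliefs in spin glass models}, J. Phys. Soc. Jpn. {\bf 72}, 1645 (2003); arXiv:cond-mat/0211500.
\bibitem{AT} J. R. L. de Almeida and D. J. Thouless, J. Phys. A {\bf 11}, 983 (1978).
\bibitem{Bolt} E. Bolthausen, Commun. Math. Phys. {\bf 325}, 333 (2014).
\bibitem{BM} M. Bayati and A. Montanari, IEEE Trans. Inf. Theory {\bf 57}, 764 (2011).
\bibitem{Lop} P. Lopatto, arXiv:2604.11921.
\bibitem{RU} T. Richardson and R. Urbanke, {\em Modern Coding Theory} (Cambridge University Press, 2008).
\bibitem{MP} M. M\'ezard and G. Parisi, Eur. Phys. J. B {\bf 20}, 217 (2001).
\bibitem{CP} A. Coja-Oghlan and W. Perkins, {\em Spin systems on Bethe lattices}, arXiv:1808.03440.
\bibitem{Thou} D. J. Thouless, Phys. Rev. Lett. {\bf 56}, 1082 (1986).
\bibitem{Mott} P. Mottishaw, Europhys. Lett. {\bf 4}, 333 (1987).
\bibitem{VY} N. Varma and Y. Yoshida, {\em Average sensitivity of graph algorithms}, Proc. SODA (2021).
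\bibitem{Beh} F. Behrens, G. Arpino, Y. Kivva and L. Zdeborov\'a, J. Phys. A {\bf 55}, 395004 (2022).
\bibitem{HS} B. Huang and M. Sellke, {\em Strong low degree hardness for stable local optima in spin glasses}, arXiv:2501.06427.
\bibitem{Sel} M. Sellke, {\em Tight low degree hardness for optimizing pure spherical spin glasses}, arXiv:2504.04632.
\bibitem{ZK} L. Zdeborov\'a and F. Krzakala, Phys. Rev. B {\bf 81}, 224205 (2010).
\bibitem{AB} D. J. Aldous and A. Bandyopadhyay, Ann. Appl. Probab. {\bf 15}, 1047 (2005).
\bibitem{BRZ} P. M. Bleher, J. Ruiz and V. A. Zagrebnov, J. Stat. Phys. {\bf 79}, 473 (1995).
\bibitem{SSSY} A. Sinclair, P. Srivastava, D. \v{S}tefankovi\v{c} and Y. Yin, Probab. Theory Relat. Fields {\bf 168}, 153 (2017).
\bibitem{Fri} J. Friedman, Mem. Amer. Math. Soc. {\bf 195}, no. 910 (2008).
\bibitem{MOP} S. Mohanty, R. O'Donnell and P. Paredes, {\em Explicit near-Ramanujan graphs of every degree}, arXiv:1909.06988.
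\bibitem{SS} M. Sipser and D. A. Spielman, IEEE Trans. Inf. Theory {\bf 42}, 1710 (1996).
\bibitem{MC} G. Miller and G. Cohen, IEEE Trans. Inf. Theory {\bf 49}, 2989 (2003).
\end{thebibliography}

\end{document}
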